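\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\renewcommand{\a}{\mathbf a}
\renewcommand{\b}{\mathbf b}
\renewcommand{\c}{\mathbf c}
\newcommand{\e}{\mathbf e}
\newcommand{\y}{\mathbf y}
\newcommand{\informal}[2]{\begin{center}\begin{minipage}{0.87\textwidth}\textbf{Main Theorem #1 (informal).} \emph{#2}\end{minipage}\end{center}}

\title{Planning Horizons in Mechanism Design beyond Binary Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $k$-step obviously strategyproof (OSP) mechanism, honesty is safe for an agent who can plan only $k$ of her own future moves. Ferraioli and Ventre characterized these mechanisms for single-parameter agents with binary outcomes and left larger outcome spaces open. We treat arbitrary outcome spaces. An agent with $m$ possible allocations needs at most $(m-1)(k+1)+1$ payoff-relevant queries and one closing query. This is tight for all $m\ge2$ and $k\ge0$, and it corrects the binary bound by one query. On interval domains we characterize the OSP mechanisms that are $k$-step OSP by two payment-free inequalities between areas. We then determine the cost of a finite horizon for two problems with types in $[1,H]$. For allocating a divisible good to $n$ bidders with $k\ge1$, the optimal welfare ratio is $(1+o(1))\min\{n,\log^*H-\log^*k\}$. For scheduling on a fixed number of related machines, the optimal makespan ratio is $\Theta(H^{1/(2k+3)})$.
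\end{abstract}

\section{Introduction}
A dynamic mechanism puts a sequence of questions to its participants. Its guarantees depend on their seeing that honest answers are in their interest. Obvious strategyproofness (OSP) \cite{Li} requires the worst consequence of an honest answer to be no worse than the best consequence of a dishonest one. An agent then need not reason about the others, but she must still trust herself to play correctly until the end. Strong OSP (SOSP) \cite{PT} does without this trust. Ferraioli and Ventre \cite{FV} connected the two notions through $k$-step OSP, in which an agent relies on her current move and her next $k$ moves, and assumes the worst about her later ones.

For single-parameter agents who either win or lose, they found that the horizon acts as a budget of $k+2$ queries per agent. They also gave an example with four outcomes that exceeds this budget, and asked what becomes of the theory for non-binary problems, scheduling in particular. Is there still a budget? Which OSP mechanisms survive a finite horizon? How much efficiency is lost?

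\subsection{Our Contribution}
Call a query \emph{payoff-relevant} if the allocation of the queried agent is still undetermined. Our first result is the exact budget for every outcome space.

\informal{1}{In a $k$-step OSP mechanism, an agent with $m$ possible allocations needs at most $(m-1)(k+1)+1$ payoff-relevant queries, followed by at most one further query. For all $m\ge 2$ and $k\ge0$, some $k$-step OSP social choice function requires all of these queries.}

We also bound the number of payoff-relevant queries by $O(k+1)$ times the logarithm of the aspect ratios of types and allocations. For example, with $M$ identical units and values in $\{1,\dots,d\}$, the bound is $O((k+1)\log(Md))$.

For $m=2$ we obtain the number $k+2$ of \cite{FV}, with a correction. Theorem~3 of the arXiv version of \cite{FV} bounds the \emph{total} number of queries by $k+2$. Our lower bound gives a binary function that requires $k+3$. The last query does not affect the agent who answers it, but it affects others and cannot be asked earlier.

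With more than two outcomes, counting queries does not decide whether an OSP mechanism is $k$-step OSP. On finite domains, cycle monotonicity completes the characterization. On interval domains we find an explicit criterion.

\informal{2}{On interval domains, an OSP mechanism with ordered queries is $k$-step OSP if and only if the rent that an agent gains over any $k+1$ consecutive answers covers the most she can lose afterwards. Both quantities are areas determined by the allocation rule alone.}

\begin{example}
A bidder is offered a whole good for free, and should accept if her value is at least $100$. If she declines, she is later offered $0.9$ of the good and $10$ in cash, and should accept if her value is at least $10$. All subsequent outcomes include at least $10$ in cash. A bidder of value below $10$ can safely decline the first offer after looking one move ahead, however long the auction lasts. Shaving a tenth of the good is what pays for this insurance, and an indivisible good cannot be shaved.
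\end{example}

For an indivisible item and $2k+5$ widely spaced values, no bounded approximation is possible \cite{FV}, so the loss is polynomial in the range of values. Repeated shaving changes this picture for welfare maximization. It does not help for scheduling.

\informal{3}{Let types lie in $[1,H]$. For $k\geq1$, the best $k$-step OSP welfare ratio for a divisible good and $n$ bidders is $(1+o(1))\min\{n,\log^*H-\log^*k\}$, as this minimum grows. For $k\ge0$, a fixed number $n\ge2$ of related machines and any set of jobs, the best makespan ratio is $\Theta(H^{1/(2k+3)})$.}

\section{Related Work}
The closest work is \cite{FV}, and we know of no other bounds for $k$-step OSP. We adopt its definition and its restriction to round-table mechanisms, which follows Mackenzie \cite{Mac}. Our proofs use none of its other results. Lemma~\ref{lem:rect} is a relative of an inequality in the proof of its taxation principle. Pycia and Troyan \cite{PT} introduced planning horizons, with plans that may be revised, and characterized SOSP on rich domains.

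For an unlimited horizon, Ferraioli et al.\ \cite{FMPV} adapted cycle monotonicity \cite{Roc} to OSP. Greedy characterizations were given in \cite{FPV} for binary outcomes and in \cite{FV23} for general ones. The latter paper shows that OSP queries may be assumed ordered, which we extend to finite horizons. It also proves a lower bound of $n$ for $n$ related machines.

Our auction compensates bidders who remain unserved, as descending OSP mechanisms do in the binary case \cite{Li}. Zhang \cite{Zha} recently showed the power of such compensations under downward-closed constraints. Our scheduling mechanism is a clock auction \cite{MS} with interleaved thresholds. Interleaving is used by Blumrosen, Nisan and Segal \cite{BNS} to save communication, and in \cite{FV} to halve the number of queries.

\section{Preliminaries}
There are $n$ agents. Agent $i$ has a private \emph{type} in $D_i\subseteq\mathbb R$, her value per unit. Costs are negative types (\cite{FV} uses the opposite sign). At a profile $\a\in D=\prod_iD_i$, she receives the \emph{level} $f_i(\a)\in\mathbb R$ and pays $p_i(\a)$, which may be negative. Her \emph{offer} at $\a$ is the affine function
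\[
o_\a(t)=t f_i(\a)-p_i(\a),
\]
the utility of type $t$ for this outcome. The agent will be clear from the context. Negating all her types and levels preserves utilities and reverses the order of types. We call this \emph{reflection}. Logarithms are in base $2$.

\subsection{Round-Table Mechanisms}
A mechanism consists of $(f,p)$ and a finite rooted tree. Each node $u$ has a nonempty domain $D(u)=\prod_jD_j(u)$, equal to $D$ at the root. An internal node $u$ is a \emph{query} to some agent $i$. It partitions $D_i(u)$ into at least two \emph{answers}, one for each child, and leaves the other domains unchanged. The pair $(f,p)$ is constant on the domain of each leaf. Two profiles in $D(u)$ are \emph{separated} at $u$ if they give different answers. In a \emph{revelation query} all answers are singletons.

Let $u$ be a query to $i$. Follow a path from $u$ until $i$ has answered $k+1$ queries, $u$ included, or until a leaf is reached. The resulting node is a \emph{horizon} of $u$.

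\begin{definition}[\cite{FV}]
A mechanism is \emph{$k$-step OSP} if, for every agent $i$, query $u$ to $i$ and horizon $z$ of $u$,
\begin{equation}\label{eq:K}
o_\c(t)\ge o_\b(t)\qquad\text{for all }t\in D_i(z),\ \c\in D(z),\text{ and $\b$ separated from $\c$ at $u$}.
\end{equation}
\end{definition}
The constraints with $t=c_i$ define OSP, and $k=0$ gives SOSP. Constraint \eqref{eq:K} also holds when $z$ is any descendant of a horizon.

\begin{lemma}\label{lem:mono}
Consider an OSP mechanism.
\begin{enumerate}[nosep,label=(\alph*)]
\item If $\a,\b$ are separated at a query to $i$ and $a_i<b_i$, then $f_i(\a)\le f_i(\b)$, and equality implies $o_\a=o_\b$.
\item For every $\y\in D_{-i}$ and $s,t\in D_i$ we have $o_{(t,\y)}(t)\ge o_{(s,\y)}(t)$, and $f_i(\cdot,\y)$ is nondecreasing.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), $o_\a-o_\b$ is nonnegative at $a_i$ and nonpositive at $b_i$. In (b), the two profiles reach the same leaf or are separated at a query to $i$.
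\end{proof}

To \emph{restrict} a tree to a product subdomain, delete the nodes that become empty and contract those left with one child. To \emph{refine} a query, split its answers, and give each new answer a restricted copy of the old subtree. Under either operation, the queries along the path of a profile form a subsequence of the old ones, and domains only shrink. So the domain of each new horizon is contained in that of an old one. Consequently, restriction preserves $k$-step OSP, and after a refinement at $u$ only the pairs newly separated at $u$ need checking.

\section{Characterizing the Implementation Tree}\label{sec:tree}
Domains are finite in this section. We first put the tree in a normal form, then count its queries, and finally show that the count is optimal.

\subsection{Ordered Mechanisms}
A mechanism is \emph{ordered} if every answer of every agent $i$ is an interval of $D_i$. A query $u$ to $i$ is \emph{revealable} if $o_\a(a_i)\ge o_\b(a_i)$ for all $\a,\b\in D(u)$ with $a_i\ne b_i$.

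\begin{lemma}[Normal Form]\label{lem:normal}
If $(f,p)$ has a $k$-step OSP implementation, it has an ordered one in which every revealable query is a revelation query.
\end{lemma}
\begin{proof}
We process the queries from the root downwards. Refinements do not increase the depth, so this terminates. If $u$ is revealable, refine it into singletons. Then $t=c_i$ in \eqref{eq:K}, and the constraint holds by revealability.

Otherwise split each answer into maximal intervals. Let $z$ be a new horizon, $t\in D_i(z)$ and $\c\in D(z)$, and let $\b$ be newly separated from $\c$. By reflection assume $t<b_i$. Some $\e\in D(u)$ with $t<e_i<b_i$ was already separated at $u$ from both $\c$ and $\b$. The old constraints give $o_\c(t)\ge o_\e(t)$, $o_\e(e_i)\ge o_\b(e_i)$ and $f_i(\e)\le f_i(\b)$. The last two imply $o_\e(t)\ge o_\b(t)$, which proves \eqref{eq:K}.
\end{proof}

\subsection{$k$-Bounded Mechanisms for Arbitrary Outcomes}
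A query $u$ to $i$ is \emph{payoff-relevant} if $f_i$ is not constant on $D(u)$. Along a path, these queries form an initial segment of the queries to $i$. Let $m_i$ be the number of values of $f_i$.

\begin{definition}
A tree is \emph{$k$-bounded} if, on every path, each agent $i$ receives at most $(m_i-1)(k+1)+1$ payoff-relevant queries and at most one other query, which is a revelation query.
\end{definition}

\begin{theorem}\label{thm:upper}
If $(f,p)$ has a $k$-step OSP implementation, it has an ordered, $k$-bounded, $k$-step OSP implementation.
\end{theorem}

We start by extracting a menu from a path of a $k$-step OSP mechanism. Let $u_1,\dots,u_q$ be the payoff-relevant queries to $i$ on the path, with $q\geq1$. For $j<q$, choose a profile $\b^j\in D(u_j)$ that leaves the path at $u_j$. Choose $\b^q,\b^{q+1}$ separated at $u_q$ and with different levels. They exist, since otherwise $f_i$ would be constant on $D(u_q)$. Write $s_j,w_j,o_j$ for the type, level and offer of $i$ at $\b^j$.

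For $j<l$, the profiles $\b^j$ and $\b^l$ are separated at $u_j$. So the $s_j$ are distinct, equal levels have equal offers, and
\begin{align}
o_j(s_j)&\ge o_l(s_j) &&\text{for all }j,l,\label{eq:menu}\\
o_\c(t)&\ge o_j(t) &&\text{for all }\c\in D(u_h),\ t\in D_i(u_h),\text{ whenever } j+k+1\le h\le q.\label{eq:far}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take the normal form. At a query that is not payoff-relevant, the offer is constant by Lemma~\ref{lem:mono}(a). Such a query is revealable, so it is a revelation query and the agent's last. It remains to bound $q$. Put $m=m_i$.

Call an index $l\le q+1$ \emph{late} if $w_l=w_j$ for some $j\le\min\{l,q\}-k-1$. For such $l$ and $j$, and for $j+k+1\le r\le q+1$, inequalities \eqref{eq:far} and \eqref{eq:menu} give $o_r(s_l)\ge o_j(s_l)=o_l(s_l)\ge o_r(s_l)$. Hence
\begin{equation}\label{eq:pencil}
o_r(s_l)=o_l(s_l)\qquad(j+k+1\le r\le q+1).
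\end{equation}
In particular $o_q$ and $o_{q+1}$ cross at $s_l$. Their slopes differ, so at most one index is late. Also, each level occurs at no more than $k+1$ indices of $\{1,\dots,q\}$ that are not late.

Suppose that neither $q$ nor $q+1$ is late. Then the indices up to $q-k-1$ avoid the levels $w_q$ and $w_{q+1}$. So $q-k-1\le(m-2)(k+1)+1$, which is the desired bound.

Otherwise, exchanging the names of the last two profiles if necessary, $q+1$ is the only late index. Let $j$ be least with $w_j=w_{q+1}$, and put $h=j+k+1\le q$. If $h=q$, the indices up to $q-k-2$ avoid both levels, and $q-k-2\le(m-2)(k+1)$. If some level of $f_i$ is missing from $w_1,\dots,w_q$, then $q\le(m-1)(k+1)$. Both cases give the bound.

We are left with the case where $h<q$ and all levels occur among $w_1,\dots,w_q$. We show that $u_h$ is revealable. It is then the last query to $i$, contradicting $h<q$.

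By reflection assume that $s_j$ lies below $D_i(u_h)$. Put $A=o_j=o_{q+1}$, $B=o_q$ and $s=s_{q+1}$. By Lemma~\ref{lem:mono}, $B$ has larger slope than $A$. They cross at $s$, and $B\ge A$ on $D_i(u_h)$ by \eqref{eq:far}. Thus $s=\min D_i(u_h)$.

\emph{Every $\e$ separated from $\b^q$ at $u_h$ has offer $B$.} The types $s$ and $s_q$ give the same answer at $u_h$, so $s<s_q<e_i$. By \eqref{eq:far} and OSP, $o_\e(s)=A(s)=B(s)$. OSP also gives $o_\e(s_q)\le B(s_q)$, so $f_i(\e)\le w_q$. Lemma~\ref{lem:mono} now gives $o_\e=B$. In particular $o_h=B$.

\emph{No level lies strictly between $w_{q+1}$ and $w_q$.} For $r<h$, the type $s_r$ lies below or above all of $D_i(u_h)$, so $w_r\le w_{q+1}$ or $w_r\ge w_q$. For $h\le r\le q$, the offers $o_r$ and $B$ agree at $s$ by \eqref{eq:pencil}. Both $s_r$ and $s_q$ exceed $s$, so \eqref{eq:menu} forces $w_r=w_q$.

Now let $\c\in D(u_h)$ give the same answer as $\b^q$. It is separated from $\b^j$, which has a smaller type, and from $\b^h$, which has a larger one. Its level is therefore $w_{q+1}$ or $w_q$, and its offer is $A$ or $B$. If $c_i>s$, then OSP against $\b^h$ gives $o_\c(c_i)\ge B(c_i)>A(c_i)$, so $o_\c=B$.

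Thus only $A$ and $B$ occur in $D(u_h)$. Type $s$ is indifferent between them, and all other types prefer and receive $B$. Hence $u_h$ is revealable.
\end{proof}

The same menu gives a bound that does not involve $m_i$. The \emph{aspect ratio} of a finite set of reals is its diameter divided by its smallest gap.

\begin{theorem}\label{thm:log}
Let $\Delta_D$ and $\Delta_W$ be the aspect ratios of the types and the levels of agent $i$. An ordered $k$-step OSP mechanism asks her at most $1+(k+1)\bigl(2+\log(\Delta_W^2\Delta_D)\bigr)$ payoff-relevant queries on every path.
\end{theorem}
\begin{proof}
Assume $w_q<w_{q+1}$. Call $j<q$ \emph{upper} if $s_j$ lies above $D_i(u_{j+1})$. For such $j$, put $y_j=w_j-w_q$ and $E_j=o_j(s_j)-o_q(s_j)$. By \eqref{eq:menu} and Lemma~\ref{lem:mono},
\[
y_j\ge w_{q+1}-w_q,\qquad (w_{q+1}-w_q)(s_j-s_{q+1})\le E_j\le y_j(s_j-s_q).
\]
So the products $y_jE_j$ are positive and within a factor $\Delta_W^2\Delta_D$ of each other.

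Let $j$ and $l\ge j+k+1$ be upper, and put $d=s_j-s_l>0$. By \eqref{eq:far} and \eqref{eq:menu},
\[
E_l\le o_l(s_l)-o_j(s_l)\le(y_j-y_l)d,\qquad E_j\ge o_l(s_j)-o_q(s_j)=E_l+y_ld .
\]
Hence $y_lE_l\le(y_j-y_l)(E_j-E_l)$. This says $y_l/y_j+E_l/E_j\le1$, so $y_lE_l\le y_jE_j/4$. There are therefore at most $(k+1)\bigl(1+\frac12\log(\Delta_W^2\Delta_D)\bigr)$ upper indices. By reflection the same bound holds for the other indices below $q$.
\end{proof}

\subsection{Tightness}
\begin{theorem}\label{thm:tight}
Let $k\ge0$, $m\ge2$ and $Q=(m-1)(k+1)+1$, and fix any levels $\lambda_1<\dots<\lambda_m$. There is a $k$-step OSP implementable $f$ in which one agent has these levels and all others have levels $\{0,1\}$, with the following property. Every OSP mechanism for $f$ has a path on which that agent receives at least $Q+1$ queries, at least $Q$ of them payoff-relevant.
\end{theorem}
\begin{proof}
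Let $\gamma$ be the smallest gap between the levels and $\rho=1+(\lambda_m-\lambda_1)/\gamma$. Agent $0$ has types $t_j=1-\rho^{-j}$ for $1\le j\le Q+2$. Each agent $r\in\{1,\dots,Q+1\}$ has types $\{0,1\}$ and pays nothing. She receives level $1$ if agent $0$ has type $t_r$, and level $0$ otherwise. For $j\le Q$ define
\begin{gather*}
e_j=\lambda_{\min\{\lceil j/(k+1)\rceil,\,m-1\}},\\
A_j(t)=e_1t+\sum_{l<j}(e_{l+1}-e_l)(t-t_l),\qquad B_j(t)=A_j(t)+(\lambda_m-e_j)(t-t_j).
\end{gather*}
The mechanism has rounds $j=1,\dots,Q$. In round $j$ it asks agent $0$ whether her type is $t_j$. If so, it stops and gives her $A_j$. If not, it asks agent $j$ for her type, and if this is $1$ it stops and gives agent $0$ the offer $B_j$. If no round stops, agent $0$ gets $A_Q$. Finally, agent $0$ reveals her type if it is still unknown. This defines $f$.

\emph{The mechanism is $k$-step OSP.} The offer of the queried agent is constant at the final revelation and at each query to an agent $r\ge1$. So consider the query to agent $0$ in round $j$. Every offer $o$ that can follow a negative answer satisfies
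\[
o(t)-A_j(t)=\sum_{l\ge j}\delta_l(t-t_l),\qquad\delta_l\ge0,\quad\sum_l\delta_l\le\lambda_m-\lambda_1,
\]
where $l$ ranges over the rounds in which she says no on the way to $o$. At $t=t_j$ the sum is nonpositive, as required.

Let $t>t_j$ be available at a horizon $z$, and let $o$ occur below $z$. The sum is nonnegative unless $t<t_l$ for one of its indices $l$. In that case $z$ is the negative answer of round $j+k$, so $t\ge t_{j+k+1}$ and $j+k+2\le l\le Q$. Then $j\le(m-2)(k+1)$, and the terms with indices $j,\dots,j+k$ have total weight $e_{j+k+1}-e_j\ge\gamma$. The sum is therefore at least
\[
\gamma(t_{j+k+1}-t_{j+k})-(\lambda_m-\lambda_1)(1-t_{j+k+1})=0 .
\]

\emph{The queries are necessary.} In any OSP mechanism for $f$, follow the profile in which agent $0$ has type $t_{Q+2}$ and all others have type $0$. There agent $0$ gets $\lambda_{m-1}$. For $j\le Q+1$, the type $t_j$ is separated from $t_{Q+2}$ at some node $v_j$ of this path, because $f_j$ distinguishes them.

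Let $j\le Q$. Agent $j$ is queried before $v_{j+1}$. Otherwise the profile with types $t_{j+1}$ for agent $0$, $1$ for agent $j$ and $0$ for the rest would be available at $v_{j+1}$. It gives agent $0$ the level $\lambda_m$, contradicting Lemma~\ref{lem:mono}(a). Agent $j$ is also queried after $v_j$. Otherwise, at her query, her type $0$ could get level $1$ while her type $1$ could get level $0$, again a contradiction.

So $v_1,\dots,v_{Q+1}$ are distinct and occur in this order. Agent $Q$ is queried after $v_Q$, so at $v_1,\dots,v_Q$ both $\lambda_{m-1}$ and $\lambda_m$ are still possible for agent $0$.
\end{proof}

For $m=2$ the theorem gives a binary function that requires $k+3$ queries. The difference from \cite{FV} arises in the discussion after its Lemma~3. There, a separation of two types after the $(k+2)$-th query is used to conclude that their outcome was already fixed at that query. In our example it becomes fixed only later, through the answer of agent $Q$.

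\section{Algorithmic Characterization}
We now give necessary and sufficient conditions that do not mention payments.

\subsection{Cycle-Monotonicity on Finite Domains}
Given a tree computing $f$, let $G_i^k$ be the following graph on its leaves. For each constraint \eqref{eq:K} of agent $i$, it has an edge of weight $t(f_i(\c)-f_i(\b))$ from the leaf of $\c$ to the leaf of $\b$.

\begin{theorem}\label{thm:cmon}
On finite domains, $f$ is $k$-step OSP implementable if and only if it is computed by an ordered $k$-bounded tree for which no $G_i^k$ has a negative cycle.
\end{theorem}
\begin{proof}
Each constraint says that $p_i(\c)-p_i(\b)$ is at most the weight of its edge. As in \cite{Roc,FMPV}, such a system is feasible exactly when there is no negative cycle. Now apply Theorem~\ref{thm:upper}.
\end{proof}

\subsection{$k$-step OSP Characterization on Interval Domains}
Let each $D_i$ be a compact real interval, and consider ordered mechanisms. By the splitting argument of Lemma~\ref{lem:normal}, this loses nothing when answers are finite unions of intervals.

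Fix a query $u$ to $i$, a horizon $z$ of $u$, and $\y\in D_{-i}(z)$. Let $v$ be the child of $u$ on the way to $z$. Let $D_i(v)$ have endpoints $\alpha_0\le\beta_0$, and let $D_i(z)$ have endpoints $\alpha\le\beta$. Put $g=f_i(\cdot,\y)$, and let $g_{\max}$ and $g_{\min}$ be its extreme values on $D_i(z)$. Let $w^-$ be the largest level of a profile in $D(u)$ whose type is below $D_i(v)$. Let $w^+$ be the smallest level of one whose type is above $D_i(v)$. The \emph{horizon inequalities} are
\begin{equation}\label{eq:area}
\int_\alpha^\beta(g_{\max}-g)\le\int_{\alpha_0}^{\alpha}(g-w^-),\qquad\qquad
\int_\alpha^\beta(g-g_{\min})\le\int_{\beta}^{\beta_0}(w^+-g).
\end{equation}
The first is imposed when $w^-$ is defined, and the second when $w^+$ is defined. The left sides measure the largest loss from a mistake beyond the horizon. The right sides measure the rent gained over the options declined at $u$.

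\begin{theorem}\label{thm:area}
On interval domains, an ordered mechanism is $k$-step OSP if and only if it is OSP and satisfies \eqref{eq:area} for all $u$, $z$ and $\y$.
\end{theorem}
\begin{proof}
We may assume OSP. By Lemma~\ref{lem:mono}(b), $U_\y(t)=o_{(t,\y)}(t)$ is a maximum of finitely many affine functions and has subgradient $f_i(t,\y)$. This gives the usual envelope formula $U_\y(t')-U_\y(t)=\int_t^{t'}f_i(\tau,\y)\,d\tau$ \cite{Mye}. We show that the constraints \eqref{eq:K} with $b_i$ below $D_i(v)$ are equivalent to the first inequality. The second follows by reflection.

Take $s\in D_i(u)$ below $D_i(v)$, $t\in D_i(v)$, and $\y',\y''\in D_{-i}(u)$. OSP gives $U_{\y'}(s)\ge o_{(t,\y'')}(s)$ and $U_{\y''}(t)\ge o_{(s,\y')}(t)$. Letting $s,t\to\alpha_0$ shows that $U_{\y'}(\alpha_0)$ has the same value $U$ for all $\y'\in D_{-i}(u)$.

Each offer $o_{(s,\y')}$ has slope at most $w^-$ and value at most $U$ at $\alpha_0$. So on $[\alpha_0,\infty)$ it is at most
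\[
E(t)=U+w^-(t-\alpha_0).
\]
An offer of this kind with slope $w^-$ equals $E$, because then $f_i(\cdot,\y')=w^-$ on $(s,\alpha_0)$ by monotonicity. The constraints thus say that $o_{(c,\y)}(t)\ge E(t)$ for all $c,t\in D_i(z)$ and $\y\in D_{-i}(z)$.

Since $g(c)\ge w^-$, this holds for all such $t$ exactly when it holds at $t=\alpha$. By the envelope formula,
\[
o_{(c,\y)}(\alpha)-E(\alpha)=\int_{\alpha_0}^\alpha(g-w^-)-\int_\alpha^c(g(c)-g).
\]
The last integral is nondecreasing in $c$, and equals $\int_\alpha^\beta(g_{\max}-g)$ once $g(c)=g_{\max}$.
\end{proof}

The theorem explains why binary outcomes are special. If the levels are $0$ and $1$ and $g$ is not constant on $(\alpha,\beta)$, the left sides of \eqref{eq:area} are positive and the right sides are not. So after $k+1$ queries only an endpoint type can change the agent's own outcome. For $k=0$ the right sides vanish, and the same conclusion holds for every outcome space.

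We will also use a necessary condition that is valid on every domain.

\begin{lemma}[Rectangle Inequality]\label{lem:rect}
In a $k$-step OSP mechanism, let $z$ be a horizon of a query $u$ to $i$, or a descendant of one. Let $\y\in D_{-i}(z)$ and $g=f_i(\cdot,\y)$. Suppose that $s\in D_i(u)$ is separated at $u$ from $t,t',t''\in D_i(z)$, and that the sequence $s,t,t',t''$ is monotone. Then
\[
|g(t')-g(t'')|\cdot|t-t'|\le|g(s)-g(t)|\cdot|s-t|.
\]
\end{lemma}
\begin{proof}
By reflection let $s>t\ge t'\ge t''$, and write $o_\tau=o_{(\tau,\y)}$. By Lemma~\ref{lem:mono}(b) and \eqref{eq:K},
\[
(g(t')-g(t''))(t-t')\le o_{t'}(t)-o_{t''}(t)\le o_t(t)-o_s(t)\le(g(s)-g(t))(s-t).\qedhere
\]
\end{proof}

\section{Approximation Guarantee of $k$-step OSP Mechanisms}
Our upper bounds hold on the domain $[1,H]$, and hence on all its subsets. Our lower bounds use only finitely many types.

\subsection{A Divisible Good}
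Bidders with values $t_i\in[1,H]$ receive shares $x_i\ge0$ with $\sum_ix_i\le1$. A mechanism has ratio $R$ if it always achieves $\sum_it_ix_i\ge\max_it_i/R$. With an unlimited horizon, ascending auctions have ratios arbitrarily close to $1$.

For $k\ge1$, let $\Lambda$ be the least $r\geq0$ for which the $r$-fold logarithm $\log^{(r)}H$ is at most $k$. For $H\ge k$, it differs from $\log^*H-\log^*k$ by at most $1$.

\begin{theorem}\label{thm:welfare}
Let $k\ge1$ and $\mu=\min\{n,\Lambda\}$. The optimal ratio of $k$-step OSP mechanisms lies between $\mu-\log^*\mu-O(1)$ and $\mu+O(1+\mu^{2/3})$. The implied constants are absolute.
\end{theorem}

\subsubsection{A Descending Auction}
In a \emph{descending protocol}, a bidder's $j$-th query asks whether her value is at least $\theta_j$. If so, she is \emph{served} with share $x_j$ and leaves. The thresholds satisfy $\theta_1>\theta_2>\dots>0$ and the shares satisfy $x_1\ge x_2\ge\cdots\geq0$. Both may depend on the history. Acceptance at query $j$ gives her the offer $A_j$, where
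\[
A_1(t)=x_1t,\qquad A_{j+1}(t)=A_j(t)+(x_j-x_{j+1})(\theta_j-t).
\]
If she declines her last query $j$, she gets the offer $A_{j+1}$ with $x_{j+1}=0$.

\begin{lemma}[Shaving]\label{lem:shave}
Let $k\ge1$. Suppose that on every path, whenever a bidder's $j$-th query is followed by more than $k$ further queries to her, $x_{j+1}\le x_j(1-\theta_{j+1}/\theta_j)$. Then the protocol is $k$-step OSP.
\end{lemma}
\begin{proof}
An offer $o$ that follows a refusal at query $j$ satisfies
\[
o(t)-A_j(t)=\sum_{l\ge j}(x_l-x_{l+1})(\theta_l-t),
\]
where $l$ ranges over the queries declined on the way to $o$. For $t\ge\theta_j$ this is nonpositive, as required.

Let $t<\theta_j$ be available at a horizon, and let $o$ occur below it. If the path to $o$ has at most $k$ further queries to the bidder, then $t$ declines all those in the sum, and every term is nonnegative. Otherwise $t<\theta_{j+1}$, because $k\ge1$. The sum is then at least
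\[
(x_j-x_{j+1})(\theta_j-\theta_{j+1})-x_{j+1}\theta_{j+1}=x_j(\theta_j-\theta_{j+1})-x_{j+1}\theta_j\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:welfare}]
An equal split has ratio $n$, so it suffices to achieve $\Lambda+O(1+\Lambda^{2/3})$. Put $C=\max\{32,\lceil\Lambda^{1/3}\rceil\}$ and $x_0=1/(\Lambda+C^2+2)$. Serve bidder $1$ with share $x_0$ without any query, and declare the others active.

We maintain numbers $a\le b$, initially $0$ and $\log H$, and write $L=b-a$. All active bidders have value at most $2^b$, and some served bidder has value at least $2^a$. A \emph{sweep with step $\sigma$} repeats the following round while $b-\sigma>a$. Query the active bidders in turn with threshold $2^{b-\sigma}$. If all decline, decrease $b$ by $\sigma$. At the first acceptance, serve that bidder, discard those who declined in this round, set $a=b-\sigma$, and end the sweep. A sweep has fewer than $L/\sigma$ rounds and ends with $b-a\le\sigma$. The auction has three phases.
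\begin{enumerate}[nosep]
\item While $L>Ck$, run a sweep with step $\lceil2\log L\rceil$.
\item Run one sweep with step $C$.
\item Set $P=(1+1/C)2^a$. As long as $P<2^b$, query the active bidders with threshold $P$, each once. Multiply $P$ by $1+1/C$ after every acceptance.
\end{enumerate}
Every bidder's first query has share $x_0$. Her later queries use $x_{j+1}=x_j(1-\theta_{j+1}/\theta_j)$ in phase 1, and $x_{j+1}=x_j$ in phases 2 and 3. These last two phases query her at most $(k-1)+1$ times, so Lemma~\ref{lem:shave} applies.

\emph{Feasibility.} After $r$ sweeps of phase 1 we have $L\le4\log^{(r+1)}H$. Indeed, $32<L\le4y$ implies $\lceil2\log L\rceil\le2\log y+5\le4\log y$. So phase 1 has at most $\Lambda$ sweeps. Phase 3 starts with $L\le C$ and serves at most $C^2$ bidders, since $(1+1/C)^C\ge2$. At most $1/x_0$ bidders are served in total, each with share at most $x_0$.

\emph{Welfare.} In a phase-1 sweep that starts with range $L$, a bidder's ratios $\theta_{j+1}/\theta_j$ are at most $L^{-2}$, so they sum to at most $1/L$. These ranges exceed $C$ and at least halve from sweep to sweep. Hence every served bidder has share at least $(1-2/C)x_0$. At the end every unserved bidder has value at most $P$, and some served bidder has value at least $P/(1+1/C)$. The ratio is thus at most
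\[
(\Lambda+C^2+2)\frac{1+1/C}{1-2/C}=\Lambda+O(1+\Lambda^{2/3}).\qedhere
\]
\end{proof}

\subsubsection{Inapproximability Results}
Fix a $k$-step OSP mechanism with ratio $R$ and an integer $2\le r\le n$. We use only values $2^e$ with $e$ an integer, and identify a type with its exponent $e$. Intervals of exponents are intervals of integers. Put $B=2r$, $\eta=2^{1-B}$ and $\gamma=1/R-\eta$. The ratio implies that
\begin{equation}\label{eq:dom}
\text{a bidder whose exponent exceeds all others by at least $B$ gets a share of at least $\gamma$.}
\end{equation}
The next lemma finds a bidder who keeps almost this share when everyone still in play outbids her.

\begin{lemma}\label{lem:step}
Let $A$ be a set of bidders with $2\le|A|\le r$, let $M\ge B$ be an integer, and put $S=r(k+1)M$. Let $I$ be an interval of exponents with $L=\max I-\min I\ge2^{4S}$. Fix the exponents of the bidders outside $A$, all at most $\min I$. Then there are $i\in A$ and $[e,e+M]\subseteq I$ such that $x_i(e,\y)\ge\gamma-\eta$ for all $\y\in[e,e+M]^{A\setminus\{i\}}$.
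\end{lemma}
\begin{proof}
Suppose not. Restrict the mechanism to $I^A$ and make it ordered. At a node, let $[a_i,b_i]$ be the domain of $i\in A$, and put $a=\max_ia_i$ and $b=\min_ib_i$. Call the node \emph{wide} if $b-a>M+2B$. The root is wide. A wide node is not a leaf: otherwise \eqref{eq:dom} would give $x_i\ge\gamma$ on its whole domain, and $e=a$ would satisfy the lemma.

Walk down from the root, always taking the answer that contains $a+B$, until the node is not wide. Let $z$ be the last wide node.

\emph{Each step lowers $b$ by at most $M$.} Suppose that $b_i$ drops to $b'<b-M$ at a node $u$. Then $b'+1$ is separated from the smaller exponent $a+B$. By Lemma~\ref{lem:mono}(a) and \eqref{eq:dom}, $x_i(b'+1,\y)\ge\gamma$ for all $\y\in D_{-i}(u)$. So $e=b'+1$ satisfies the lemma, a contradiction.

\emph{No $a_i$ is raised $k+1$ times on the way to $z$.} From now on $a$ and $b$ have their values at $z$, unless we refer to the walk. Suppose that the claim fails for $i$, and let $s$ be an exponent removed from below at the first raise. Take any $\y\in[a+B,a+B+M]^{A\setminus\{i\}}$ and put $g=x_i(\cdot,\y)$. Then $g(b)\ge\gamma$ by \eqref{eq:dom}. Lemma~\ref{lem:rect}, applied to the exponents $s,a,a+B,b$, gives
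\[
(g(b)-g(a+B))(2^{a+B}-2^a)\le2^a .
\]
So $g(a+B)\ge\gamma-\eta$, and $e=a+B$ satisfies the lemma, again a contradiction.

Each raise increases the current $a$ by at most $B$, so $a\le\min I+rkB$. The successor of $z$ is not wide, so $b\le a+2M+3B\le\min I+3S$.

\emph{The descent of $b$ uses up the good.} For each $i\in A$, choose $\y^i\in[a,a+M]^{A\setminus\{i\}}$ such that $g_i=x_i(\cdot,\y^i)$ has $g_i(a)<\gamma-\eta$. By \eqref{eq:dom}, $g_i(a+M+B)\ge\gamma$.

The interval $[b,\max I-1]$ contains at least $L/S-4$ disjoint windows of $S$ consecutive integers. Along the walk to $z$, the minimum of the $b_i$ descends in steps of at most $M$, so it takes at least $r(k+1)$ values in each window. Hence for each window some bidder $i$ has $b_i$ lowered to a value in that window at least $k+1$ times. Let $s-1$ be the first of these values and $t$ the last. Then $s-t\le S$ and $t\ge b>a+M+B$. Apply Lemma~\ref{lem:rect} to the exponents $s,t,a+M+B,a$, at the node where $b_i$ becomes $t$. It gives
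\[
\eta\,2^{t-1}\le(g_i(s)-g_i(t))\,2^s,\qquad\text{so}\qquad g_i(s)-g_i(t)\ge2^{-B-S}.
\]
The real intervals $(t,s)$ of different windows are disjoint, and each $g_i$ is nondecreasing with values in $[0,1]$. Therefore $(L/S-4)2^{-B-S}\le r$. Since $r,B\le S$, this contradicts $L\ge2^{4S}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:welfare}]
Put $K=4r(k+1)$, $M_1=B$ and $M_{j+1}=2^{KM_j}$, and suppose that $\log H\ge M_r$. Start with $r$ bidders and $I=[0,M_r]$, and give all other bidders exponent $0$. Apply Lemma~\ref{lem:step} $r-1$ times, with $M=M_{r-1},\dots,M_1$. Each time, fix the selected bidder at $e$ and continue with $I=[e,e+M]$. Give the last bidder the top exponent of the last interval, so that \eqref{eq:dom} applies to her.

At the resulting profile all $r$ bidders get at least $\gamma-\eta\ge1/R-1/r^2$. Their shares sum to at most $1$, so $R\ge r-1$.

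It remains to choose $r$. The numbers $T_j=2KM_j$ satisfy $T_1\le32r^2k$ and $T_{j+1}\le2^{T_j}$. Thus $\log H\ge M_r$ holds if $H$ is at least the $r$-fold base-$2$ exponential of $32r^2k$. The number $32r^2k$ is at most the $(\log^*r+O(1))$-fold exponential of $k$, while $H$ exceeds the $(\Lambda-1)$-fold exponential of $k$. So we can take $r=\mu-\log^*\mu-O(1)$. If this is less than $2$, the bound is trivial.
\end{proof}

\subsection{Scheduling Related Machines}
Jobs of total size $1$ are assigned to $n\ge2$ machines. Machine $i$ has a private cost $c_i\in[1,H]$ per unit of load, and the objective is to minimize the makespan $\max_ic_ix_i$, where $x_i$ is its load.

\begin{theorem}\label{thm:sched}
For every $k\ge0$ and every set of jobs, divisible or not, the optimal ratio of $k$-step OSP mechanisms lies between $\frac1{32}(H/n)^{1/(2k+3)}$ and $nH^{1/(2k+3)}$.
\end{theorem}
\begin{proof}
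\emph{Upper bound.} Put $\rho=H^{1/(2k+3)}$ and $\pi_j=H\rho^{-j}$. Machine $1$ starts as the leader at price $\pi_0$. While the leader's price is $\pi_j$ with $j<2k+2$ and another machine remains, ask such a machine whether its cost is at most $\pi_{j+1}$. If not, eliminate it. If so, it becomes the leader at that price. The final leader gets all the jobs and is paid its price. The others get nothing.

Honest play guarantees nonnegative utility. Prices only fall, so accepting a price below cost cannot give positive utility. The mechanism is therefore OSP. A machine that accepts $\pi_j$ is next asked about $\pi_{j+2}$ or a lower price, so it receives at most $k+1$ queries. No query to it lies beyond a horizon, and OSP implies \eqref{eq:K}.

At the end, either the price is $\rho$ or all other machines have costs above the price divided by $\rho$. So the makespan is at most $\rho\min_ic_i$, while the optimum is at least $\min_ic_i/n$.

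\emph{Lower bound.} Ratio $R$ implies $c_ix_i\le R\min_jc_j$. Put $\beta=\lceil\log(8R)\rceil$ and $L=(2k+3)(\beta+1)$. Since $2^{\beta+1}<32R$, it suffices to refute $2^L\le H/n$. Assume this inequality. Give machines $3,\dots,n$ cost $H$, restrict machines $1$ and $2$ to costs $2^e$ with integer $0\le e\le L$, and make the mechanism ordered.

For either machine, let $x(e,y)$ be its load when its exponent is $e$ and the other's is $y$. Let $o_{e,y}(t)$ be the utility of that outcome at cost $2^t$, and put $U(e,y)=o_{e,y}(e)$. We have
\begin{equation}\label{eq:loads}
x(e,y)\le2^{\beta+y-e}/8,\qquad\qquad x(e,y)\ge3/4\quad\text{if }y\ge e+\beta .
\end{equation}
For the second bound, the other machine gets at most $1/8$, and machines $3,\dots,n$ together get at most $nR2^e/H\le1/8$. Lemma~\ref{lem:mono}(b) gives
\begin{equation}\label{eq:steps}
2^ex(e+1,y)\le U(e,y)-U(e+1,y)\le2^ex(e,y).
\end{equation}

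At a node with exponent domains $[a_1,b_1]$ and $[a_2,b_2]$, put $a=\max a_i$, $b=\min b_i$, $P=a+\beta$ and $Q=b-\beta$. For $e,e'\in[P,Q]$ we have $x(e,a)\le1/8$ and $x(e',b)\ge3/4$. So if $P\le Q$, the node is not a leaf, and by Lemma~\ref{lem:mono}(a) its query does not split $[P,Q]$.

Walk from the root along the answers containing $[P,Q]$. Stop after the first query $u$ at which the queried machine $i$ has had both endpoints moved or has answered $k+1$ queries. At most $2k$ queries precede $u$. Each moves only one endpoint, and so reduces $b-a$ by at most $\beta$. The walk is therefore well defined, and at $u$
\[
Q-P\ge\beta+2k+3 .
\]
From now on $a,b,P,Q$ have their values at $u$, and $[a_i,b_i]\supseteq[P,Q]$ is the domain of $i$ after her answer. The other machine's domain contains $[a,b]$. By \eqref{eq:loads} and \eqref{eq:steps}, any two values of $U(\cdot,a)$ differ by at most $L2^P/8$. Since $L\le2^{\beta+2k+3}$, they differ by at most $2^Q/8$.

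\emph{Case 1: both endpoints have moved.} OSP at the queries that set the endpoints gives $U(a_i-1,a)\ge U(a_i,b)$ and $U(b_i,b)\ge U(b_i+1,a)$. With \eqref{eq:steps} we get the contradiction
\[
2^Q/8\ge U(a_i,b)-U(b_i,b)\ge U(Q-1,b)-U(Q,b)\ge\tfrac38\,2^Q .
\]

\emph{Case 2: only $a_i$ has moved, $k+1$ times.} Let $s$ be an exponent removed at her first query. Apply Lemma~\ref{lem:rect} to the exponents $s,P,Q-\beta,b$, with the other machine at $Q$. By \eqref{eq:loads} it gives $\frac58(2^{Q-\beta}-2^P)\le2^P$. This is false because $Q-\beta\ge P+3$.

\emph{Case 3: only $b_i$ has moved, $k+1$ times.} Put $t=b_i\ge Q$, and let $s>t$ be an exponent removed at her first query. Constraint \eqref{eq:K} at that query gives
\[
o_{0,P}(t)\ge o_{s,a}(t)\ge U(s,a).
\]
OSP at $u$ gives
\[
U(t+1,a)\ge U(t,P)-2^tx(t,P)\ge U(t,P)-2^{\beta+P}/8 .
\]
Hence $U(t,P)-o_{0,P}(t)\le2^Q/8+2^{\beta+P}/8\le2^Q/4$. On the other hand, Lemma~\ref{lem:mono}(b) and \eqref{eq:loads} give
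\[
U(t,P)-o_{0,P}(t)\ge o_{t-1,P}(t)-o_{0,P}(t)\ge(x(0,P)-x(t-1,P))\,2^{t-1}\ge\tfrac5{16}\,2^Q ,
\]
a contradiction.
\end{proof}

\section{Conclusions}
A planning horizon remains a query budget in every single-parameter problem with finitely many outcomes, and each additional allocation level adds exactly $k+1$ queries in the worst case. The value of the extra queries depends on the objective. They reduce the welfare loss for a divisible good to an iterated logarithm, but they do not change the exponent of the makespan loss.

Several questions remain. On finite domains our characterization still involves cycles, and we have no closed form like \eqref{eq:area} there. Theorem~\ref{thm:welfare} does not determine the ratio for $k=0$, and its auction pays the bidders, so the ratio without subsidies is also open. Theorem~\ref{thm:sched} is tight in $H$ and $k$ but not in $n$.

\end{document}
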